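# A short proof of the structure theorem for the quantum chiral conformal and Minkowski superspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cervantes, Fioresi and Lledó gave a presentation and a standard monomial basis for the quantum super Grassmannian of $2|0$-planes in $\mathbb C^{4|1}$. They also described its big cell and the coactions of the corresponding quantum supergroups. We prove these results directly from the definitions. The relations come from a $2\times2$ matrix identity. Linear independence comes from evaluation at one explicit triangular matrix. The proof uses no classical standard basis theorem, no PBW theorem and no torsion-freeness of $\mathrm{SL}_q(4|1)$.

## 1. The theorem and its earlier proofs

### Definitions

Let $R$ be any commutative $\mathbb C[q,q^{-1}]$-algebra, and put $v=q^{-1}$. The setting of [1] is $R=\mathbb C[q,q^{-1}]$. Tensor products are taken over $R$, with the sign rule.

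The indices $1,\dots,4$ are even and $5$ is odd. Manin's superalgebra $M_q(4|1)$ [2] has generators $a_{ij}$ of parity $p(i)+p(j)$. The odd generators have square zero. The other relations are as follows, where $j<l$ throughout:

$$a_{ij}a_{il}=v\,a_{il}a_{ij},\qquad a_{ji}a_{li}=v\,a_{li}a_{ji}\qquad(i\le4),\tag{M1}$$

$$(-1)^{p(l)}a_{5l}a_{5j}=-v\,a_{5j}a_{5l},\qquad (-1)^{p(l)}a_{l5}a_{j5}=-v\,a_{j5}a_{l5},\tag{M2}$$

$$a_{il}a_{kj}=(-1)^{p(k)p(l)}a_{kj}a_{il},\qquad a_{ij}a_{kl}-a_{kl}a_{ij}=(v-q)\,a_{kj}a_{il}\qquad(i<k).\tag{M3}$$

Put $\det_q=\sum_{\sigma\in S_4}(-v)^{\ell(\sigma)}a_{1\sigma(1)}\cdots a_{4\sigma(4)}$. The superalgebra $H=\mathrm{SL}_q(4|1)$ is obtained by inverting $\det_q$ and $a_{55}$ and setting the quantum Berezinian equal to $1$. We use only two facts about it, both part of its construction [2, 3].

- The formula $\Delta a_{ij}=\sum_k a_{ik}\otimes a_{kj}$ makes $M_q(4|1)$ a super bialgebra and $H$ a Hopf superalgebra.
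- When $a_{15}=\dots=a_{45}=0$, the Berezinian reduces to $\det_q\cdot\, a_{55}^{-1}$.

Write $x_i=a_{i1}$ and $y_i=a_{i2}$. The *quantum super Grassmannian* $\mathrm{Gr}_q$ is the subalgebra of $H$ generated by

$$D_{ij}=x_iy_j-v\,y_ix_j\quad(1\le i<j\le5),\qquad D_{55}=x_5y_5 .$$

A monomial $D_{i_1j_1}\cdots D_{i_dj_d}$ is *standard* if $i_1\le\dots\le i_d$, $j_1\le\dots\le j_d$, and at most one $j_s$ equals $5$. This is the semistandard tableau condition of [1].

The *lower parabolic supergroup* $P$ is the quotient of $H$ by the entries $a_{ij}$ with $i\le2<j$. Products of block triangular matrices are block triangular, so $\Delta$ descends to $P$. We show in §6 that the upper left $2\times2$ block $L$ is invertible over $P$. Thus

$$(a_{ij})=\begin{pmatrix}L&0\\ tL&W\end{pmatrix},\qquad t=(t_{ib})_{\,3\le i\le5,\ 1\le b\le 2}.$$

The *big cell*, or quantum chiral Minkowski superspace, is the subalgebra $U\subset P$ generated by the $t_{ib}$. In [1] the odd row $(t_{51},t_{52})$ is called $\tilde\tau$.

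### Statement

**Theorem** ([1, §§5.2, 5.3, 6], for $R=\mathbb C[q,q^{-1}]$).

**(a)** *The standard monomials form an $R$-basis of $\mathrm{Gr}_q$, and the following are defining relations. If $(i,j)<(k,l)$ lexicographically and the two pairs share an index $\le4$, then*

$$D_{ij}D_{kl}=v\,D_{kl}D_{ij}.\tag{G1}$$

*For $i<j<k<l\le5$,*

$$D_{ij}D_{kl}=v^2D_{kl}D_{ij},\qquad D_{il}D_{jk}=D_{jk}D_{il},\tag{G2}$$

$$D_{ik}D_{jl}=v^2D_{jl}D_{ik}-(v-q)D_{ij}D_{kl},\tag{G3}$$

$$D_{ij}D_{kl}-v\,D_{ik}D_{jl}+v^2D_{il}D_{jk}=0.\tag{G4}$$

*Finally,*

$$D_{ij}D_{55}=v^2D_{55}D_{ij},\qquad D_{i5}D_{j5}=-q\,D_{j5}D_{i5}=q\,D_{ij}D_{55}\qquad(i<j\le4),\tag{G5}$$

$$D_{i5}D_{55}=D_{55}D_{i5}=D_{i5}^2=0\qquad(i\le5).\tag{G6}$$

**(b)** *For $R=\mathbb C[q,q^{-1}]$, the quotient $\mathrm{Gr}_q/(q-1)$ is the classical Plücker superalgebra $\mathcal O(\mathrm{Gr})$.*

**(c)** *The coproduct restricts to a coaction $\mathrm{Gr}_q\to H\otimes\mathrm{Gr}_q$.*

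**(d)** *The algebra $U$ has the following defining relations, where $3\le i<j\le5$ and $b=1,2$:*

$$t_{i1}t_{i2}=q\,t_{i2}t_{i1},\qquad t_{51}t_{52}=-v\,t_{52}t_{51},\qquad t_{5b}^2=0,\tag{U1}$$

$$t_{ib}t_{jb}=v\,t_{jb}t_{ib},\qquad t_{i1}t_{j2}=t_{j2}t_{i1},\qquad t_{i2}t_{j1}-t_{j1}t_{i2}=(v-q)\,t_{j2}t_{i1}.\tag{U2}$$

*The ordered monomials in $t_{31},t_{32},t_{41},t_{42},t_{51},t_{52}$, with no odd letter repeated, form a basis. The algebra $\mathrm{Gr}_q$ embeds in $P$, and $U$ is the degree zero part of $\mathrm{Gr}_q[D_{12}^{-1}]$.*

**(e)** *The algebra $P$ is a Hopf quotient of $H$. Its coproduct restricts to a coaction $U\to P\otimes U$, given by*

$$\Delta t_{ib}=t_{ib}\otimes1+\sum_{k=3}^5\sum_{c=1}^2a_{ik}(L^{-1})_{cb}\otimes t_{kc}.$$

The square-zero relations in (G6) and (U1) are not printed in [1], but they are needed. For example, sending $D_{55}$ to an indeterminate and all other generators to $0$ respects every relation except $D_{55}^2=0$. Fioresi, Lledó and Razzaq [4, §2] record that the classical form of this relation was "missing but implicitly assumed". Apart from these squares, our relations are those of [1]. The additional formula for $D_{i5}D_{j5}$ displayed there follows from (G5).

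### Earlier proofs

The proof of (a) in [1] has three ingredients:

1. The relations among even quantum minors from [5], supplemented by separate computations in the super cases.
2. The classical super standard basis theorem, taken from the superstraightening theory of Rota and his collaborators (see [6]).
3. Torsion-freeness of $\mathrm{SL}_q(4|1)$. This allows a hypothetical extra relation to be divided by $q-1$ until it contradicts the classical theorem.

The same argument is used for $\mathrm{Gr}_q(2|0,4|2)$ in [4, §5], which refers to the book [7] for the same idea. The classical ingredient is sketched again in [8]. I know of no simpler proof. In [1], the case $D_{55}$ of (c) and the presentation in (d) are left as direct checks. For purely even quantum Grassmannians, the standard basis is known over general coefficient rings [9].

### What is new

The contribution is the proof, which dispenses with all three ingredients.

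- The first is replaced by a quantum Cramer rule (§2).
- The second and third are replaced by one substitution (§4). It proves independence directly in $H$ and in $P$, and it also proves the presentation of the big cell.

The argument is uniform in $R$. It therefore covers the algebra generated by the minors at every value $q\in\mathbb C^\times$, including roots of unity. The classical basis theorem for $\mathcal O(\mathrm{Gr})$, previously an input, is the special case $q=1$.

The tools have known antecedents. Identity (1) below is a form of Kauffman's skein relation [10]. Evaluating at a product of elementary matrices is the idea of Feigin's homomorphism [11], and is close to Casteels' path model of quantum matrices [12]. Separating standard monomials by their leading terms is classical [13, Ch. 3].

## 2. The relations hold

Put

$$r_i=(x_i,y_i),\qquad J=\begin{pmatrix}0&1\\-v&0\end{pmatrix},\qquad J^{-1}=\begin{pmatrix}0&-q\\1&0\end{pmatrix}.$$

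For all $i,j$, define the bracket $[i,j]=r_iJr_j^{T}=x_iy_j-v\,y_ix_j$.

For $i<j$, the relations between the rows $r_i$ and $r_j$ are

$$x_jx_i=q\,x_ix_j,\qquad y_jy_i=q\,y_iy_j,\qquad x_jy_i=y_ix_j,\qquad y_jx_i=x_iy_j+(q-v)y_ix_j .$$

They are the four entries of the matrix identity

$$r_j^Tr_i-q\,r_i^Tr_j=D_{ij}J^{-1}.\tag{1}$$

Using also $x_iy_i=v\,y_ix_i$ for $i\le4$ and $y_5x_5=-v\,x_5y_5$, we obtain

$$[i,j]=D_{ij},\quad[j,i]=-vD_{ij}\quad(i<j),\qquad[i,i]=0\quad(i\le4),\qquad[5,5]=(1+v^2)D_{55}.\tag{2}$$

Let $z$ stand for either letter, $x$ or $y$. Multiplying (1) by $r_hJ$ on the left, or by $Jr_h^T$ on the right, gives **Cramer's rule**. For $i<j$ and every $h$,

$$z_hD_{ij}=[h,j]z_i-q[h,i]z_j,\qquad D_{ij}z_h=z_j[i,h]-q\,z_i[j,h].\tag{3}$$

**Relations (G1) and (G2).** Let $i<j<k$. Apply (3) to $z_iD_{jk}$, $D_{ik}z_j$, $D_{ij}z_k$ and $z_jD_{ik}$ in turn. This gives

$$\begin{aligned}D_{ik}z_j&=z_iD_{jk}+q\,D_{ij}z_k=z_iD_{jk}+z_kD_{ij},\\ z_jD_{ik}&=q\,z_iD_{jk}+D_{ij}z_k=D_{jk}z_i+D_{ij}z_k.\end{aligned}\tag{4}$$

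Compare the two expressions in each line, and also take $h=i$ and $h=j$ in (3). For $i<j\le4$ we find

$$D_{ij}z_h=\begin{cases}q\,z_hD_{ij}&h<i,\\ z_hD_{ij}&h=i\text{ or }h=j,\\ v\,z_hD_{ij}&h>j.\end{cases}\tag{5}$$

In each instance of (G1) and (G2), one minor has both indices $\le4$ and the other has no index strictly between those two. Applying (5) twice gives the relation.

**Relations (G3) and (G4).** Let $i<j<k<l$. By (5), we may write (4) as

$$D_{ik}r_j=v\,D_{jk}r_i+q\,D_{ij}r_k,\qquad r_j^TD_{ik}=q\,r_i^TD_{jk}+v\,r_k^TD_{ij}.$$

Multiply the first equation by $Jr_l^T$ on the right, and the second by $-q\,r_lJ$ on the left. By (2) and (G2),

$$D_{ik}D_{jl}=v\,D_{il}D_{jk}+q\,D_{ij}D_{kl},\qquad D_{jl}D_{ik}=q\,D_{il}D_{jk}+q\,D_{ij}D_{kl}.\tag{6}$$

The first equation is (G4). Eliminating $D_{il}D_{jk}$ gives (G3).

**Relations (G5) and (G6).** Let $i,j\le4$. Since $x_5^2=y_5^2=0$ and $y_5x_5=-v\,x_5y_5$, we have $z_5D_{55}=D_{55}z_5=0$. We also have $z_iD_{55}=vD_{55}z_i$, because

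$$y_ix_5y_5=x_5y_iy_5=vD_{55}y_i,\qquad x_ix_5y_5=v\,x_5\bigl(y_5x_i+(v-q)x_5y_i\bigr)=vD_{55}x_i .$$

These facts give the first relation of (G5), and $D_{i5}D_{55}=D_{55}D_{i5}=D_{55}^2=0$.

The relations within the row $r_5$ say that $r_5^Tr_5=-vD_{55}J^{-1}$. Multiplying by $r_iJ$ on the left and $Jr_j^T$ on the right gives

$$[i,5][5,j]=-v\,r_iD_{55}Jr_j^T=-[i,j]D_{55}.$$

Thus $D_{i5}D_{j5}=q[i,j]D_{55}$ for all $i,j\le4$. By (2), this gives the rest of (G5) and (G6).

## 3. Standard monomials span

Let $\mathcal G$ be the algebra with generators $X_{ij}$, one for each $D_{ij}$, and relations (G1)–(G6). Order the generators lexicographically, and then order the words of each length lexicographically.

A nonstandard word contains a nonstandard adjacent pair $X_{ij}X_{kl}$. Such a pair is a linear combination of smaller words:

- If $j=l=5$, then (G5) and (G6) make it zero or a multiple of $X_{\min(i,k),\max(i,k)}X_{55}$ with $i,k\le4$.
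- Otherwise, if $(k,l)<(i,j)$, then (G1)–(G3) or (G5) make it a multiple of $X_{kl}X_{ij}$, plus a multiple of $X_{ki}X_{lj}$ when $k<i<l<j$.
- In the remaining case $i\le k$ and $j>l$, which forces $i<k<l<j$. Then (G4) expresses the pair through $X_{ik}X_{lj}$ and $X_{il}X_{kj}$.

There are finitely many words of each length. By induction, the standard words span $\mathcal G$.

## 4. Standard monomials are independent

### The test matrix

For $1\le k\le4$, consider the skew polynomial ring generated by an even invertible element $K$ and an element $\beta$, with $K\beta=v\beta K$. For $k\le3$ let $\beta$ be even. For $k=4$ let it be odd, and impose $\beta^2=0$. Let $E_k(\beta)$ be the $5\times5$ identity matrix with the block in rows and columns $k,k+1$ replaced by

$$\begin{pmatrix}K&0\\ \beta&K^{-1}\end{pmatrix}\quad(k\le3),\qquad\qquad\begin{pmatrix}K&0\\ \beta&K\end{pmatrix}\quad(k=4).$$

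This matrix satisfies Manin's relations. In (M3), one of $a_{il},a_{kj}$ is always zero, and entries in different rows and columns commute. The only nontrivial instances of (M1) and (M2) are equivalent to $K\beta=v\beta K$. The matrix $E_0=\mathrm{diag}(\beta_0,1,1,1,\beta_0)$ over $R[\beta_0^{\pm1}]$ also satisfies the relations.

Define

$$g=E_4(\beta_4)E_3(\beta_3)E_2(\beta_2)E_1(\beta_1)\cdot E_4(\gamma_4)E_3(\gamma_3)E_2(\gamma_2)\,E_0 .$$

Each factor has its own coefficient ring, with its own copy of $K$ where one occurs. The entries of $g$ lie in the tensor product $T$ of these eight rings. The ring $T$ has an $R$-basis of monomials in its variables, in which $\beta_4$ and $\gamma_4$ occur at most once. Monomials commute up to signs and powers of $q$.

Because $\Delta$ is an algebra homomorphism, $g$ satisfies Manin's relations. It is lower triangular with invertible diagonal entries. Moreover $g_{11}g_{22}g_{33}g_{44}=g_{55}$, since this holds for each factor. Hence its Berezinian is $1$, and $a_{ij}\mapsto g_{ij}$ defines a homomorphism

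$$H\longrightarrow P\longrightarrow T .$$

When computing in $T$, we keep the names $x_i,y_i,r_i,D_{ij}$ for their images.

### Its first two columns

For a monomial $m$ in the $\beta$'s and $\gamma$'s, write $f\approx m$ if $f$ equals $m$ times $\pm q^n$ times a Laurent monomial in the $K$'s. Empty products are $1$.

Up to powers of $K$, left multiplication by $E_k(\beta)$ adds $\beta$ times row $k$ to row $k+1$. So the first two columns of $E_4(\gamma_4)E_3(\gamma_3)E_2(\gamma_2)E_0$ have rows

$$(\beta_0,0),\ (0,f_2),\ \dots,\ (0,f_5),\qquad f_j\approx\gamma_2\cdots\gamma_{j-1}.$$

Applying $E_1(\beta_1),\dots,E_4(\beta_4)$ in turn gives $x_1\approx\beta_0$, $y_1=0$, and

$$r_{k+1}=b_kr_k+(0,c_{k+1}),\qquad\text{where}\quad b_k\approx\beta_k,\quad c_j\approx\gamma_2\cdots\gamma_{j-1}.\tag{7}$$

Therefore

$$x_j\approx\beta_0\beta_1\cdots\beta_{j-1},\qquad y_j=\sum_{k=2}^{j}b_{j-1}\cdots b_k\,c_k .\tag{8}$$

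### Leading monomials

Grade $T$ by assigning integer weights to its variables, with weight $0$ for $\beta_0$ and the $K$'s. Say that $f\ne0$ has *leading monomial* $m$ if its component of highest weight is $\approx m$.

Leading monomials multiply, provided that neither $\beta_4$ nor $\gamma_4$ is repeated. Elements with distinct leading monomials are linearly independent. Indeed, in a nontrivial combination, take the largest weight of an element that occurs. The component of that weight is a nontrivial combination of distinct basis monomials of $T$.

Now give each $\gamma_k$ weight $1$ and each $\beta_k$ weight $0$. Then $x_j$ has weight $0$, and the $k$-th term of $y_j$ in (8) has weight $k-2$. For $i<j$, the product $y_ix_j$ is thus zero or has smaller top weight than $x_iy_j$. So every generator $D_{ij}$, including $D_{55}$, has leading monomial

$$\beta_0\beta_1\cdots\beta_{i-1}\cdot\gamma_2\cdots\gamma_{j-1}.$$

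A standard monomial $D_{i_1j_1}\cdots D_{i_dj_d}$ therefore has leading monomial

$$\prod_{k=0}^4\beta_k^{\,\#\{s:\ i_s>k\}}\ \prod_{k=2}^4\gamma_k^{\,\#\{s:\ j_s>k\}} .$$

No odd variable is repeated here, because at most one $i_s$ and at most one $j_s$ equal $5$. The exponent of $\beta_0$ is $d$. The other exponents then determine the weakly increasing sequences $(i_s)$ and $(j_s)$.

Hence **the standard monomials are linearly independent in $T$, and so also in $P$ and in $H$.**

**Proof of (a).** By §2 there is a surjection $\mathcal G\to\mathrm{Gr}_q$. It takes the spanning set of §3 to a linearly independent family. So it is an isomorphism, and the standard monomials are a basis. ∎

**Proof of (b).** By (a), $\mathrm{Gr}_q/(q-1)$ is presented by (G1)–(G6) at $q=1$. These are the supercommutativity relations and the classical super Plücker relations. By (a) again, now with $R=\mathbb C$ and $q=1$, they also present the subalgebra of $\mathcal O(\mathrm{SL}(4|1))$ generated by the minors. ∎

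## 5. The conformal coaction

**Proof of (c).** It suffices to show that $\Delta$ maps each generator into $H\otimes\mathrm{Gr}_q$, since the coaction axioms are inherited from $H$.

We have $\Delta z_i=\sum_ka_{ik}\otimes z_k$. The elements $x_k$ and $y_k$ have the same parity, so

$$\Delta[i,j]=\sum_{k,l}(-1)^{p(k)(p(j)+p(l))}a_{ik}a_{jl}\otimes[k,l].$$

Every bracket lies in $\mathrm{Gr}_q$ by (2). This settles $D_{ij}$ for $i<j$.

Now expand $\Delta(x_5)\Delta(y_5)$. For $k<l$, relation (M2) combines the terms $(k,l)$ and $(l,k)$ into

$$a_{5k}a_{5l}\otimes(x_ky_l-v\,x_ly_k)=a_{5k}a_{5l}\otimes D_{kl}.$$

The diagonal terms vanish for $k\le4$. Hence

$$\Delta D_{55}=\sum_{k<l}a_{5k}a_{5l}\otimes D_{kl}+a_{55}^2\otimes D_{55}.\qquad∎$$

## 6. The big cell

Work in $P$, and put $D=D_{12}$ and $D'=a_{33}a_{44}-v\,a_{34}a_{43}$. Then $\det_q=DD'$. By (M3), the entries of $L$ commute with those of $W$. So $D$ and $D'$ commute, and both are invertible.

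Let $L^*$ be the matrix with columns $Jr_2^T$ and $-qJr_1^T$. Then $LL^*=D\cdot I$ by (2), and $L^*L=D\cdot I$ by (1). Thus $L^{-1}=L^*D^{-1}$, and

$$t_{j1}=[j,2]D^{-1}=-v\,D_{2j}D^{-1},\qquad t_{j2}=-q[j,1]D^{-1}=D_{1j}D^{-1}.\tag{9}$$

**Proof of (d).**

*Relations.* By (G1), $DD_{bj}=vD_{bj}D$ whenever $b\le2<j$. So it suffices to check (U1) and (U2) for the numerators in (9). There the last relation of (U2) is the difference of the two equations (6). All the others are instances of (G1), (G2), (G5) and (G6).

*Spanning.* The relations kill the square of each odd letter. They rewrite every pair of letters in the wrong order as a combination of lexicographically smaller words. As in §3, the ordered monomials span the algebra presented by (U1) and (U2).

*Independence.* Evaluate at the same matrix $g$. Since $y_1=0$, we have $D=x_1y_2\approx\beta_0$ and $t_{j2}=x_1y_jD^{-1}$.

Let $y_j'$ be the sum for $y_j$ in (8) without the term $k=2$. By (7),

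$$r_j=b_{j-1}\cdots b_2\,r_2+(0,y_j').$$

Since $[2,2]=0$, equation (9) gives $t_{j1}=-v\,y_j'x_2D^{-1}$.

Keep the weights of §4, except that $\beta_2$ now has weight $4$. The highest term of $y_j$ is then the one with $k=2$, and the highest term of $y_j'$ is the one with $k=j$. So the leading monomials of $t_{j2}$ and $t_{j1}$ are, respectively,

$$\beta_2\cdots\beta_{j-1}\qquad\text{and}\qquad\beta_1\gamma_2\cdots\gamma_{j-1}.$$

Consider an ordered monomial $\prod t_{jb}^{n_{jb}}$ with $n_{51},n_{52}\le1$. For $k=2,3,4$, its leading monomial contains $\beta_k$ with exponent $\sum_{j>k}n_{j2}$ and $\gamma_k$ with exponent $\sum_{j>k}n_{j1}$. No odd variable is repeated, and these exponents determine all the $n_{jb}$. So the ordered monomials are independent. This proves both the basis statement and the presentation.

*Localization.* By §4, $\mathrm{Gr}_q$ embeds in $P$. The element $D$ commutes with every $D_{ij}$ up to a power of $q$. So the degree zero part of $\mathrm{Gr}_q[D^{-1}]\subset P$ is generated by the ratios $D_{ij}D^{-1}$, and it contains $U$ by (9). Conversely, for $i\ge3$, relations (G4) and (G5) express $DD_{ij}$ as a quadratic expression in the numerators of (9). Hence every ratio $D_{ij}D^{-1}$ lies in $U$. ∎

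**Proof of (e).** Let $S$ be the antipode of $H$. Over $P$, the equation $a\,S(a)=I$ shows that $L$ annihilates the upper right block of $S(a)$. That block is therefore zero, so $S$ descends to $P$.

For a matrix $A$ over $P$, write $A_{\mathrm I}=A\otimes1$ and $A_{\mathrm{II}}=1\otimes A$. Block multiplication in $\Delta a=a_{\mathrm I}a_{\mathrm{II}}$ gives

$$\Delta L=L_{\mathrm I}L_{\mathrm{II}},\qquad \Delta(t)\,\Delta(L)=t_{\mathrm I}L_{\mathrm I}L_{\mathrm{II}}+W_{\mathrm I}\,t_{\mathrm{II}}L_{\mathrm{II}} .$$

Hence $\Delta t=t_{\mathrm I}+W_{\mathrm I}\,t_{\mathrm{II}}\,L_{\mathrm I}^{-1}$. The entries of $L^{-1}$ are even, so this is the stated formula. ∎

**Remark (the Poincaré quotient).** In [1], the quantum Poincaré supergroup with dilations is defined as $P/(a_{53},a_{54})$. For $l=3,4$ we have $\Delta a_{5l}=\sum_{k\ge3}a_{5k}\otimes a_{kl}$ in $P$. So the ideal is a coideal, and (e) induces the coaction of this quotient on $U$.

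This quotient is not flat over $\mathbb C[q,q^{-1}]$, however. In it, (M3) gives $(v-q)a_{5b}a_{kl}=0$ for $b\le2$ and $k,l\in\{3,4\}$. Since $D'$ is invertible, $(q^2-1)a_{5b}=0$, although $a_{5b}$ is nonzero at $q=1$. This does not affect the theorem, in which $U$ is a subalgebra of $P$, as in [1].
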